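\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\PP}{\mathbb{P}}
\renewcommand*{\AA}{\mathbb{A}}
\newcommand*{\II}{\mathbb{I}}
\newcommand*{\Oo}{\mathcal{O}}
\newcommand*{\LC}{\mathcal{L}}
\newcommand*{\NN}{\mathcal{N}}
\renewcommand*{\H}{\mathrm{H}}
\newcommand*{\CH}{\mathrm{CH}}
\newcommand*{\Ch}{\mathrm{Ch}}
\newcommand*{\CW}{\smash{\widetilde{\mathrm{CH}}}}
\newcommand*{\GW}{\mathrm{GW}}
\newcommand*{\W}{\mathrm{W}}
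\newcommand*{\FI}{\mathrm{I}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\I}{\mathbf{I}}
\newcommand*{\Ib}{\bar{\mathbf{I}}}
\newcommand*{\KM}{\mathbf{K}^{M}}
\newcommand*{\KMW}{\mathbf{K}^{MW}}
\newcommand*{\tot}{\mathrm{tot}}
\newcommand*{\ol}[1]{\overline{#1}}
\newcommand*{\form}[1]{\langle #1\rangle}

\begin{document}

\title{Chow-Witt rings of split quadrics from their cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hornbostel, Xie and Zibrowius that describes the $\I$-cohomology ring and the Chow-Witt ring of a split quadric over a field of characteristic not two. The Gersten complex is replaced by the subcomplex of constant coefficients on the cells. One parity computation splits this subcomplex into pieces with one or two terms, and the ring structure is then read off from intersections of linear subspaces. The argument covers all bidegrees and twists. It also gives the $\I$-cohomology groups over a smooth base and the Milnor-Witt cohomology groups.
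\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chow-Witt groups of Barge and Morel \cite{BM} refine Chow groups by attaching quadratic forms to cycles. Their computation usually passes through $\I$-cohomology, the cohomology of the powers of the fundamental ideal in the Witt sheaf. This was carried out for projective spaces by Fasel \cite{Fa13}, for classifying spaces and Grassmannians by Hornbostel and Wendt \cite{HW,We}, and for split quadrics by Hornbostel, Xie and Zibrowius \cite{HXZ}. The purpose of this paper is a direct proof of the results on quadrics.

Let $Q_n$ be the split quadric of dimension $n\geq 3$ over a field $F$ of characteristic $\neq 2$. Write $n=p+q$ with $q\in\{p,p+1\}$. The groups in geometric bidegrees form a graded commutative algebra
\[
\H^\bullet(Q_n,\I^\bullet,\Oo\oplus\Oo(1)):=\bigoplus_{i\geq 0}\bigl(\H^i(Q_n,\I^i,\Oo)\oplus \H^i(Q_n,\I^i,\Oo(1))\bigr)
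\]
over the Witt ring $\W(F)$, whose fundamental ideal we denote by $\FI(F)$. Square brackets in the following statement denote a free graded commutative algebra.

\begin{theoremA}[Hornbostel--Xie--Zibrowius]
As a $\ZZ\oplus\ZZ/2$-graded $\W(F)$-algebra,
\[
\H^\bullet(Q_n,\I^\bullet,\Oo\oplus\Oo(1))\cong \W(F)[\xi,\alpha,\beta]/(\FI(F)\xi,\ \xi^{p+1},\ \mathcal R),
\]
where $|\xi|=(1,\ol 1)$, $|\alpha|=(p,\ol{p+1})$, $|\beta|=(q,\ol{q+1})$, and $\mathcal R$ is the list of relations
\[
\mathcal R=\begin{cases}
\xi\alpha+\xi\beta,\ \alpha^2+\beta^2,\ \alpha\beta & \text{if $n=2p$ with $p$ even,}\\
\xi\alpha+\xi\beta,\ \alpha^2,\ \beta^2 & \text{if $n=2p$ with $p$ odd,}\\
\xi\alpha,\ \alpha^2,\ \beta^2 & \text{if $n=2p+1$.}
\end{cases}
\]
\end{theoremA}

For the Chow-Witt ring, let $x\in\CH^1(Q_n)$ be the hyperplane class, let $y\in\CH^q(Q_n)$ be the class of a linear subspace $\PP^p$, and put $\Ch:=\CH/2$. Let $\partial_\LC\colon\CH^i(Q_n)\to\H^{i+1}(Q_n,\I^{i+1},\LC)$ be the boundary map of the coefficient sequence $0\to\I^{i+1}\to\KMW_i\to\KM_i\to0$. We record twists by a variable $\tau$ of degree $(0,\ol 1)$ with $\tau^2=1$.

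\begin{theoremB}[Hornbostel--Xie--Zibrowius]
The canonical map
\[
\CW^\bullet(Q_n,\Oo\oplus\Oo(1))\to \H^\bullet(Q_n,\I^\bullet,\Oo\oplus\Oo(1))\times_{\Ch^\bullet(Q_n)[\tau]}\bigl(\ker\partial_{\Oo}\oplus\tau\ker\partial_{\Oo(1)}\bigr)
\]
is an isomorphism of $\ZZ\oplus\ZZ/2$-graded $\GW(F)$-algebras. The second factor is the subring of $\CH^\bullet(Q_n)[\tau]$ generated by $2\tau$, $x\tau$, $x^p\tau^{p+1}$ and $y\tau^{q+1}$.
\end{theoremB}

As in \cite{HXZ}, we determine the $\I$-cohomology ring in all bidegrees (Theorem~\ref{thm:ring}), its additive structure over any smooth base (Theorem~\ref{thm:additive}), and the Milnor-Witt cohomology groups (Theorem~\ref{thm:MW}). We do not revisit the independent computation of the singular cohomology of real quadrics in that paper.

The proof in \cite{HXZ} starts from Fasel's theorem on projective bundles. It splits a localization sequence in eight parity cases by three different arguments, one of them the blow-up technique of Balmer and Calm\`es. The ring structures then draw on the Milnor conjecture, on computations of Dugger and Isaksen, and on the fibre product theorem of \cite{HW}. We know of no other complete proof. A possible alternative in geometric bidegrees is the later method of Wendt \cite{We} and Hudson--Matszangosz--Wendt \cite{HMW}, which requires a computation of Witt-sheaf cohomology and the identification of the reduced Bockstein with a Steenrod square.

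None of these results is used here. The quadric has $2p+2$ affine cells, and the constant coefficients on these cells span a subcomplex of the Gersten complex with the same cohomology. Its differential is determined by the residue of a single rank one form $\form{\pi^r}$, that is, by the parity of $r$. As a result, every cell is either isolated or paired with a neighbour by multiplication with $\eta$ (Proposition~\ref{prop:split}). All additive statements and the fibre product in Theorem~B follow from this one decomposition. No incidence sign has to be computed.

The ideas have clear precedents. Cellular complexes for theories of this kind are due to Morel and Sawant \cite{MS}; see also Kim \cite{Kim} for a toric version of the Gersten-Witt complex and Hennig \cite{He} for a version in terms of Rost-Schmid complexes. The parity rule is the algebraic counterpart of Kocherlakota's rule for real flag manifolds \cite{Ko}. The closest work is that of Liu and Liu \cite{LL}, who use this rule and a comparison with real Bruhat boundary matrices to find the cellular $\AA^1$-chain complex of every split flag variety over a perfect field. Their results are additive. Decompositions of the shape found here occur in Yang's work on Milnor-Witt motives \cite{Ya}. For the products we keep three devices from \cite{HXZ}: reduction modulo two, moving a linear subspace by a homotopy, and a reflection of the quadric. We use the reflection to \emph{define} $\alpha$ in terms of $\beta$, which removes the need to match orientations along homotopies.

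\section{Conventions and notation}

\subsection{Quadrics}
Throughout, $Q=Q_n\subset\PP^{n+1}_F$ is given by
\[
u_0v_0+\dots+u_pv_p=0\quad(n=2p),\qquad u_0v_0+\dots+u_pv_p+w^2=0\quad(n=2p+1).
\]
Since $n\geq3$, we have $p\geq1$ and $q\geq2$. Congruences are modulo two. A linear automorphism of $Q$ acts on cohomology twisted by $\Oo(l)$ through its linear action on $\Oo(1)$.

\subsection{Gersten complexes}
For a field $k\supset F$, we put $\FI^j(k):=\W(k)$ for $j\leq0$ and $\bar\FI^j(k):=\FI^j(k)/\FI^{j+1}(k)$. We use the fibre product model
\[
\K^{MW}_j(k)=\FI^j(k)\times_{\bar\FI^j(k)}\K^M_j(k)
\]
of \cite{Fa08}, which agrees with the usual presentation by \cite{Mo}. The letter $M$ stands for any of the four graded groups $\FI^*$, $\bar\FI^*$, $\K^M_*$, $\K^{MW}_*$. Each is a $\GW(k)$-module. Let $\eta\colon M_j\to M_{j-1}$ be the inclusion for $\FI^*$, the zero map for $\bar\FI^*$ and $\K^M_*$, and $(a,b)\mapsto(a,0)$ for $\K^{MW}_*$. On the image of $\eta$, the action of $\GW(k)$ factors through $\W(k)$.

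For a smooth $F$-scheme $Y$ with a line bundle $\LC$, the groups $\H^i(Y,M_j,\LC)$ are the cohomology groups of the Gersten complex
\[
C^i(Y,M_j,\LC)=\bigoplus_{z\in Y^{(i)}}M_{j-i}\bigl(k(z),\det(\mathfrak m_z/\mathfrak m_z^2)^\vee\otimes\LC\bigr).
\]
An element of a twisted group is written $a\otimes\theta$, with the rule $a\otimes f\theta=\form{f}a\otimes\theta$. Twisting by a square has no effect. We use only the following foundational facts.

\begin{enumerate}
\item[(G1)] \emph{Residues} \cite[Chapters 7, 9, 10]{Fa08}. Let $Z\subset Y$ be integral and closed. The differential of a chain at the generic point of $Z$ has components only at points $z$ of codimension one in $Z$. If $Z$ is regular at $z$, this component is given by the second residue on Witt groups and by the tame symbol on Milnor K-theory. In particular, let $\pi\in\Oo_{Z,z}$ be a uniformizer, let $\theta$ generate $\det\NN_Z\otimes\LC$ at $z$, and let $a$ be defined over a subfield of $\Oo_{Z,z}$. Then
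\[
d_z\bigl(\form{\pi^r}a\otimes\theta\bigr)=
\begin{cases}0&\text{if $r$ is even,}\\ \pm\eta a\otimes(\pi^\vee\wedge\theta)&\text{if $r$ is odd.}\end{cases}
\]
The sign is a matter of convention and does not depend on $a$, $j$ or $M$.

\item[(G2)] \emph{D\'evissage and homotopy invariance} \cite[Chapters 9--11]{Fa08}, \cite{Ro}. If $Z\subset Y$ is smooth and locally closed of codimension $c$, the summands at points of $Z$ form a subquotient complex isomorphic to $C(Z,M_{j-c},\det\NN_Z\otimes\LC)$, shifted by $c$. Pullback along $Y\times\AA^r\to Y$ is a quasi-isomorphism.

\item[(G3)] \emph{Products} \cite{Fa07}, \cite[\S2]{Fa13}. There are products compatible with pullbacks and with the maps between the four coefficient systems. On $\H^i(Y,\KM_i)=\CH^i(Y)$ and $\H^i(Y,\Ib^i)=\Ch^i(Y)$ they are the intersection products. In $\I$-cohomology, $ab=(-1)^{ii'}ba$ for classes of cohomological degrees $i$ and $i'$.

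\item[(G4)] \emph{Transversal intersections.} Let $Z\subset Y$ be smooth and closed of codimension $c$. An identification of $\det\NN_Z\otimes\LC$ with a square defines a pushforward of $1$ in $\H^c(Y,\I^c,\LC)$, which we call a \emph{fundamental class} of $Z$. Let $b$ be such a class, and let $a$ be a class that restricts, on an open neighbourhood $U$ of $Z$, to a fundamental class of a smooth closed subscheme $Z'\subset U$. If $Z\cap Z'=\emptyset$, then $ab=0$. If $Z$ and $Z'$ meet transversally in one rational point, then $ab$ is a fundamental class of that point. Indeed, the projection formula expresses $ab$ as the pushforward of $\pm a|_Z$, and transversal base change computes $a|_Z$; see \cite[\S3]{Fa20} for both formulas.
\end{enumerate}

The reference \cite{Fa20} assumes a perfect base field. This is harmless: we apply (G4) only to prove identities between classes defined over the prime field, and such identities persist under field extension.

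\section{The cellular complex}\label{sec:cells}

\subsection{Cells}
For $0\leq i\leq p$, consider the reduced subschemes
\[
A_i:=\{v_0=\dots=v_{i-1}=0,\ v_i\neq0\},\qquad
B_i:=\{v=0,\ u_p=\dots=u_{p-i+1}=0,\ u_{p-i}\neq0\}
\]
of $Q$. These \emph{cells} partition $Q$. Setting $v_i=1$ and solving for $u_i$ shows that $A_i\cong\AA^{n-i}$. Since $v=0$ forces $w=0$, we also have $B_i\cong\AA^{p-i}$. So the codimensions are $c(A_i)=i$ and $c(B_i)=q+i$. For a cell $X$, let $t_X$ be the coordinate that is required to be non-zero.

The closures $\ol B_i$ are linear spaces, and so is $\ol A_p=\{v_0=\dots=v_{p-1}=u_p=0\}$ if $n$ is even. Every other closure $\ol A_i$ is cut out of $Q$ by the $i$ equations $v_0=\dots=v_{i-1}=0$. On the smooth locus of $\ol X$ we can therefore fix an isomorphism
\[
\det\NN_{\ol X}\cong\Oo(\nu(X)),\qquad
\nu(X):=\begin{cases}c(X)-1&\text{if $\ol X$ is linear,}\\ c(X)&\text{otherwise.}\end{cases}
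\]
In the linear case this is adjunction, using $\omega_Q=\Oo(-n)$ and $\omega_{\PP^{n-c}}=\Oo(c-n-1)$.

Call a cell $D\subset\ol X$ of codimension one a \emph{facet} of $X$. The boundary $\ol X\setminus X$ is the union of the closures of the facets. The pairs $(X,D)$ are $(A_i,A_{i+1})$ and $(B_i,B_{i+1})$ for $i<p$, together with
\[
(A_{p-1},B_0)\text{ and }(A_p,B_1)\ \text{ if $n$ is even},\qquad (A_p,B_0)\ \text{ if $n$ is odd}.
\]
We call the last pair \emph{exceptional}.

\begin{lemma}\label{lem:chart}
Let $D$ be a facet of $X$. Then $\ol X\cap\{t_D\neq0\}$ is an affine space with a coordinate $\pi$ whose zero scheme is $D$, such that $t_X/t_D=-\pi^2$ for the exceptional pair and $t_X/t_D=\pi$ otherwise.
\end{lemma}

\begin{proof}
This is clear if $\ol X$ is linear. In the other cases, set $t_D=1$ and solve the equation of $Q$ for the variable that multiplies $t_D$. The remaining variables are coordinates. They include $t_X$, except for the exceptional pair, where $t_D=u_p$ and $t_X=v_p=-w^2$. We take $\pi=t_X$ and $\pi=w$, respectively.
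\end{proof}

\subsection{The differential}
Fix a twist $l$. The section $\theta_X:=t_X^{\nu(X)+l}$ trivializes $\det\NN_X\otimes\Oo(l)$ over $X$. For $a\in M_{j-c(X)}(F)$, let $a[X]$ denote the chain $a\otimes\theta_X$ at the generic point of $X$. These chains span a graded subgroup
\[
K(M_j,l)=\bigoplus_X M_{j-c(X)}(F)\cdot[X]\ \subset\ C(Q,M_j,\Oo(l)).
\]

\begin{proposition}\label{prop:cellular}
There are constants $e_{X,D}\in F^\times$, independent of $M$ and $j$, such that
\begin{equation}\label{eq:d}
d(a[X])=\begin{cases}0&\text{if $\nu(X)+l$ is even,}\\ \eta a\cdot X'&\text{if $\nu(X)+l$ is odd,}\end{cases}
\qquad X':=\sum_D\form{e_{X,D}}[D].
\end{equation}
The sum is over the facets $D$ of $X$ for which $(X,D)$ is not exceptional. The inclusion of the subcomplex $K(M_j,l)$ into $C(Q,M_j,\Oo(l))$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
By (G1), the chain $a[X]$ has no residues at points of $X$. Let $D$ be a facet and put $r:=\nu(X)+l$. The section $t_D^r$ generates $\det\NN_{\ol X}\otimes\Oo(l)$ along $D$, and
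\[
a\otimes\theta_X=\form{(t_X/t_D)^r}\,a\otimes t_D^r.
\]
By Lemma~\ref{lem:chart} and (G1), the residue along $D$ vanishes if $r$ is even or the pair is exceptional. Otherwise it is $\pm\eta a\otimes(\pi^\vee\wedge t_D^r)$. The section $\pi^\vee\wedge t_D^r$ vanishes nowhere on the affine space $D$, so it is a constant multiple of $\theta_D$. This proves \eqref{eq:d}.

Now filter both complexes by support in the closed subsets $\bigcup_{c(X)\geq c}X$. By (G2), the map on graded pieces is a sum of shifts of the pullbacks $M_{j-c}(F)\to C(X,M_{j-c})$, and these are quasi-isomorphisms.
\end{proof}

\subsection{The splitting}
Let $E(l)$ be the list of those $c$ for which $(c,\ol l)$ occurs among
\begin{equation}\label{eq:free}
(0,\ol0),\qquad(p,\ol{p+1}),\qquad(q,\ol{q+1}),\qquad(n,\ol n),
\end{equation}
counted with multiplicity, and put
\[
T(l):=\{m: 1\leq m\leq p,\ m\equiv l\}\ \cup\ \{m: q<m\leq n,\ m\not\equiv l\}.
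\]

\begin{proposition}\label{prop:split}
The complex $K(M_j,l)$ is the direct sum of
\begin{enumerate}
\item one group $M_{j-c}(F)$ in degree $c$, for each $c\in E(l)$;
\item one complex $M_{j-m+1}(F)\xrightarrow{\ \eta\ }M_{j-m}(F)$ in degrees $m-1$ and $m$, for each $m\in T(l)$.
\end{enumerate}
The decomposition comes from a basis that does not depend on $M$ or $j$.
\end{proposition}

\begin{proof}
Call a cell $X=A_i$ or $X=B_i$ a \emph{source} if $i<p$ and $\nu(X)+l$ is odd, and call $X^+:=A_{i+1}$ or $B_{i+1}$, respectively, its \emph{target}. The sources are the $A_i$ with $i\not\equiv l$ and the $B_i$ with $q+i\equiv l$, for $i<p$. So sources and targets alternate in each of the two series, and the codimensions of the targets form the set $T(l)$.

For each source $X$, replace the basis element $[X^+]$ by $X'$. We have $X'=\form{e_{X,X^+}}[X^+]$, with an additional term $\form{e_{X,B_0}}[B_0]$ if $n$ is even and $X=A_{p-1}$. Hence we again obtain a basis. With coefficients in $\W$, the chain $X'=d[X]$ is a cocycle. By \eqref{eq:d} it follows that $d(aX')=0$ for all $M$ and $a$, since $\GW(F)$ acts on $\eta a$ through $\W(F)$. So $[X]$ and $X'$ span a summand of type (2).

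The cells that are neither sources nor targets are $A_0$ if $l\equiv0$, $A_p$ if $l\equiv p+1$, $B_0$ if $l\equiv q+1$, and $B_p$ if $l\equiv n$. For each of them, $\nu(X)+l$ is even or $X'=0$. They give the summands of type (1).
\end{proof}

\section{$\I$-cohomology: additive structure}

\begin{theorem}\label{thm:additive}
For every smooth $F$-scheme $S$ and all $i$, $j$, $l$,
\[
\H^i(S\times Q,\I^j,\Oo(l))\cong\bigoplus_{c\in E(l)}\H^{i-c}(S,\I^{j-c})\ \oplus\bigoplus_{m\in T(l)}\H^{i-m}(S,\Ib^{j-m}).
\]
\end{theorem}

\begin{proof}
For $S=\operatorname{Spec}F$, this is immediate from Propositions~\ref{prop:cellular} and~\ref{prop:split}, since $\eta\colon\FI^{j+1}\to\FI^j$ is injective with cokernel $\bar\FI^j$. Only this case is needed for Theorems~A and~B.

In general we run the same argument in each fibre. For a cell $X$ of codimension $c$, pullback to $S\times X$ and d\'evissage define maps
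\[
\phi_X\colon C^r(S,\W)\to C^{r+c}(S\times Q,\W,\Oo(l)).
\]
They send an element $a$ at $s\in S$ to $\pm a\otimes\theta_X$ at the generic point of $X_{k(s)}$. By (G2), $d\phi_X=\pm\phi_Xd+\delta\phi_X$, where $\delta\phi_X$ collects the components outside $S\times X$. The codimension one points of $\ol{\{s\}}\times\ol X$ outside $S\times X$ are the generic points of $D_{k(s)}$, for the facets $D$ of $X$. The local rings there are those of $\ol X_{k(s)}$. So the residue computation in Proposition~\ref{prop:cellular} applies over $k(s)$: the chain $\delta\phi_X(a)$ is zero if $\nu(X)+l$ is even, and otherwise equals $\sum_D\pm\phi_D(\form{e_{X,D}}a)$, with $D$ as in \eqref{eq:d}. Therefore
\[
K_S:=\bigoplus_X\phi_X\,C(S,\I^{j-c(X)})
\]
is a subcomplex of $C(S\times Q,\I^j,\Oo(l))$. The inclusion is a quasi-isomorphism, by (G2) and the same filtration as before.

The operator $\delta$ raises the codimension of the cell by one, while $d-\delta$ preserves it. Hence $d^2=0$ implies that $\delta^2=0$ and that $\delta$ anticommutes with $d-\delta$. For a source $X$, the map $\psi_X:=\delta\phi_X$ thus commutes with $d$ up to sign. Replacing $\phi_{X^+}$ by $\psi_X$ is, at each point $s$, a triangular change of basis with rank one forms on the diagonal. It splits $K_S$ into a shifted copy of $C(S,\I^{j-c})$ for each $c\in E(l)$, and a complex
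\[
\phi_X\,C(S,\I^{j-m+1})\oplus\psi_X\,C(S,\I^{j-m})
\]
for each source $X$, where $m=c(X^+)\in T(l)$. This last complex is a shifted cone of the inclusion $C(S,\I^{j-m+1})\subset C(S,\I^{j-m})$. It is quasi-isomorphic to $C(S,\Ib^{j-m})$, shifted by $m$.
\end{proof}

\section{$\I$-cohomology: multiplicative structure}

We return to the base field $F$. Put
\[
\II:=\bigoplus_{j\in\ZZ}\FI^j(F),\qquad \H^\tot(Q,\I):=\bigoplus_{i,j\in\ZZ,\ \ol l\in\ZZ/2}\H^i(Q,\I^j,\Oo(l)).
\]
The map $\eta$ is multiplication by $1\in\W(F)=\FI^{-1}(F)$, an element of $\II$ that we also call $\eta$. It is not a zero divisor, and $\II/\eta=\bigoplus_j\bar\FI^j(F)$. A class in $\H^i(Q,\I^i,\Oo(l))$ is said to have \emph{bidegree} $(i,\ol l)$.

By Proposition~\ref{prop:split}, $\H^\tot(Q,\I)$ is the direct sum of two $\II$-modules:
\begin{itemize}
\item a free $\II$-module with basis $[A_0]=1$, $[A_p]$, $[B_0]$, $[B_p]$, in the bidegrees \eqref{eq:free};
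\item a free $\II/\eta$-module with one basis element $X'$ in each bidegree $(m,\ol l)$ with $m\in T(l)$.
\end{itemize}
The second summand is the kernel of $\eta$, and we call it the \emph{torsion part}. The two summands have no bidegree in common.

\subsection{Chow groups and reduction}
For Milnor K-theory, the differential \eqref{eq:d} vanishes. So $\CH^\bullet(Q)$ is free on the closures of the cells. Let $x$ be the hyperplane class and $y:=[\ol B_0]$. Cutting with coordinate hyperplanes gives $x^i=[\ol A_i]$ for $i<p$ and $x^iy=[\ol B_i]$ for $i\leq p$, as well as
\[
x^p=[\ol A_p]+y,\quad x^{p+1}=2xy\quad(n\text{ even}),\qquad\quad
x^p=[\ol A_p],\quad x^{p+1}=2y\quad(n\text{ odd}).
\]
Thus the classes $x^i$ and $x^iy$ with $0\leq i\leq p$ form a basis of $\CH^\bullet(Q)$, and $x^{p+1}=0$ in $\Ch^\bullet(Q)$.

The reduction map $\rho\colon\H^i(Q,\I^i,\Oo(l))\to\Ch^i(Q)$ takes the rank of each coefficient. On the basis of the torsion part it is given by
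\begin{equation}\label{eq:rho}
\rho(A_{i-1}')=x^i,\qquad\rho(B_{i-1}')=x^iy\qquad(1\leq i\leq p).
\end{equation}
In particular, $\rho$ is injective on the torsion part in each bidegree.

\subsection{The generators}
Let $\xi:=A_0'$, in bidegree $(1,\ol1)$, and let $\beta:=[B_0]$, in bidegree $(q,\ol{q+1})$. The class $\beta$ is a fundamental class of the linear space $\ol B_0$. If $n$ is odd, let $\alpha:=[A_p]$, in bidegree $(p,\ol{p+1})$. If $n$ is even, let
\[
\alpha:=\sigma^*\beta,\qquad\text{where $\sigma$ exchanges the coordinates $u_p$ and $v_p$.}
\]
As $\sigma$ exchanges $B_0$ and $A_p$, this is a fundamental class of $\ol A_p$, and it differs from $[A_p]$ by a rank one form.

\begin{lemma}\label{lem:xi}
The classes $\xi^i$ and $\xi^i\beta$ with $1\leq i\leq p$ form an $\II/\eta$-basis of the torsion part. Moreover, $\xi^{p+1}=0$. We have $\xi\alpha=0$ if $n$ is odd, and $\xi\alpha+\xi\beta=0$ if $n$ is even.
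\end{lemma}

\begin{proof}
Since $\eta\xi=0$, all multiples of $\xi$ lie in the torsion part, where $\rho$ detects them. Comparing $\rho(\xi^i)=x^i$ and $\rho(\xi^i\beta)=x^iy$ with \eqref{eq:rho} gives $\xi^i=A_{i-1}'$ and $\xi^i\beta=B_{i-1}'$. Each of the three classes claimed to vanish reduces to $x^{p+1}=0$.
\end{proof}

Put $\omega:=\beta^2$ if $n=2p$ with $p$ even, and $\omega:=\alpha\beta$ otherwise.

\begin{lemma}\label{lem:products}
The class $\omega$ generates the $\W(F)$-module $\H^n(Q,\I^n,\Oo(n))\cong\W(F)$. If $n=2p$ with $p$ even, then $\alpha\beta=0$ and $\alpha^2=-\beta^2$. In all other cases, $\alpha^2=\beta^2=0$.
\end{lemma}

\begin{proof}
The module in question is generated by the point $[B_p]$. By Witt's theorem, the orthogonal group acts transitively on $Q(F)$. So any fundamental class of any rational point is a generator.

\emph{Suppose $n=2p+1$.} Then $\alpha^2=\beta^2=0$, because $\H^\tot(Q,\I)$ vanishes in the bidegrees $(2p,\ol0)$ and $(2p+2,\ol0)$. Exchanging $u$ and $v$ carries $\beta$ to a fundamental class $\tilde\beta$ of $Z:=\{u=0,\ w=0\}$. It is a multiple of $\beta$, since $\beta$ generates its bidegree. The space $Z$ lies in the open set $\{v\neq0\}$, on which $\alpha$ is a fundamental class of $A_p$. As $A_p$ is cut out there by $v_0,\dots,v_{p-1}$, it meets $Z$ transversally in one rational point. By (G4), $\alpha\tilde\beta$ is a generator, and hence so is $\alpha\beta$.

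\emph{Suppose $n=2p$.} The reflection $\sigma$ fixes the point $B_p$ and exchanges two of the local coordinates $u_1,\dots,u_p,v_1,\dots,v_p$ at this point. So it acts on $\H^n(Q,\I^n,\Oo)=\W(F)\cdot[B_p]$ by $\form{-1}=-1$, and
\begin{equation}\label{eq:sigma}
\alpha^2=\sigma^*(\beta^2)=-\beta^2.
\end{equation}
Let $\epsilon_0,\dots,\epsilon_p$ be the standard basis of $F^{p+1}$. Let $J$ be the alternating block diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, followed by a single zero entry if $p$ is even. The maps $(u,v)\mapsto(u,v-tJu)$ form an $\AA^1$-family of linear automorphisms of $Q$ through the identity. By homotopy invariance, they fix $\beta$. Taking $t=1$, we see that $\beta$ is also a fundamental class of the linear space $\Lambda:=\{v=Ju\}$. In terms of the coordinate $u$ on $\Lambda$,
\[
\Lambda\cap\ol B_0=\{Ju=0\},\qquad\Lambda\cap\ol A_p=\{u_p=0,\ Ju\in F\epsilon_p\}.
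\]
If $p$ is odd, the first intersection is empty and the second is the point $u=\epsilon_{p-1}$. If $p$ is even, the first is the point $u=\epsilon_p$ and the second is empty. Two $p$-dimensional linear subspaces of $Q$ that meet in a single point meet transversally. So (G4) shows that $\beta^2=0$ and $\alpha\beta$ is a generator for odd $p$, while $\beta^2$ is a generator and $\alpha\beta=0$ for even $p$. Together with \eqref{eq:sigma}, this proves the lemma.
\end{proof}

\subsection{The ring $\H^\tot(Q_n,\I)$}

\begin{theorem}\label{thm:ring}
With $\mathcal R$ as in Theorem~A, there is an isomorphism of $\ZZ\oplus\ZZ\oplus\ZZ/2$-graded $\II$-algebras
\[
\II[\xi,\alpha,\beta]/(\eta\xi,\ \xi^{p+1},\ \mathcal R)\xrightarrow{\ \cong\ }\H^\tot(Q_n,\I).
\]
The generators have degrees $(1,1,\ol1)$, $(p,p,\ol{p+1})$ and $(q,q,\ol{q+1})$. Their reductions are $\rho(\xi)=x$ and $\rho(\beta)=y$, with $\rho(\alpha)=x^p$ for odd $n$ and $\rho(\alpha)=x^p-y$ for even $n$.
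\end{theorem}

\begin{proof}
The relations hold by Lemmas~\ref{lem:xi} and~\ref{lem:products}. They imply that $\xi\omega$ and all cubic monomials in $\alpha$ and $\beta$ vanish. So the left side is spanned over $\II$ by
\[
1,\ \alpha,\ \beta,\ \omega\qquad\text{and}\qquad\xi^i,\ \xi^i\beta\quad(1\leq i\leq p),
\]
and $\eta$ kills the second family. By the same lemmas, the first family maps to an $\II$-basis of the free summand, and the second to an $\II/\eta$-basis of the torsion part.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Restrict Theorem~\ref{thm:ring} to the degrees with $i=j$. This replaces $\II$ by $\W(F)$ and the ideal $\eta\II$ by $\FI(F)$.
\end{proof}

\begin{remark}
The ideal called $\II'$ in \cite[\S6]{HXZ} should be read as $\eta\II$, as it is in the proofs there.
\end{remark}

\section{Chow-Witt rings}

\begin{proof}[Proof of Theorem~B]
Apply Proposition~\ref{prop:split} with $j=i$ to all four coefficient systems. The decompositions are compatible with the maps between them. The three kinds of summands that meet degree $i$ contribute as follows:
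\[
\begin{array}{l|cccc}
&\CW^i(Q,\Oo(l))&\H^i(Q,\I^i,\Oo(l))&\CH^i(Q)&\Ch^i(Q)\\ \hline
i\in E(l)&\GW(F)&\W(F)&\ZZ&\ZZ/2\\
i\in T(l)&\ZZ&\ZZ/2&\ZZ&\ZZ/2\\
i+1\in T(l)&2\ZZ&0&\ZZ&\ZZ/2
\end{array}
\]
Here $\ZZ$ in the first column is the cokernel of $\eta\colon\K^{MW}_1(F)\to\GW(F)$, and $2\ZZ$ is the kernel of $\eta\colon\GW(F)\to\W(F)$. In each row, the first group is the fibre product of the second and third over the fourth. Therefore
\[
\CW^i(Q,\Oo(l))\xrightarrow{\ \cong\ }\H^i(Q,\I^i,\Oo(l))\times_{\Ch^i(Q)}\CH^i(Q).
\]
The image of the left side in $\CH^i(Q)$ is $\ker\partial_{\Oo(l)}$, by the long exact sequence defining $\partial_{\Oo(l)}$. So we may replace $\CH^i(Q)$ by this kernel. By (G3), the sum of these isomorphisms is multiplicative.

It also follows that $\ker\partial_\Oo\oplus\tau\ker\partial_{\Oo(1)}$ is the preimage in $\CH^\bullet(Q)[\tau]$ of the image of $\rho$. By Theorem~\ref{thm:ring}, that image is the subring of $\Ch^\bullet(Q)[\tau]$ generated by $x\tau$, $x^p\tau^{p+1}$ and $y\tau^{q+1}$. The subring of $\CH^\bullet(Q)[\tau]$ generated by these three elements and $2\tau$ contains $2x^i\tau^k$ and $2x^iy\tau^k$ for all $i$ and $k$. It thus contains $2\CH^\bullet(Q)[\tau]$, and so it is the whole preimage.
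\end{proof}

\begin{remark}
Explicitly, $\ker\partial_{\Oo(l)}$ is spanned by $2\CH^\bullet(Q)$ and the classes
\[
x^p,\qquad x^py,\qquad x^i\quad(i<p,\ i\equiv l),\qquad x^iy\quad(i<p,\ q+i\not\equiv l).
\]
Theorem~B agrees with the formula that closes \cite[\S8]{HXZ}, where the generators $2x$ and $2y$ are redundant. In the arXiv version of that paper, the case-by-case list preceding this formula omits $x^p$ from $\ker\partial_{\Oo(1)}$ when $p$ is even.
\end{remark}

\section{Milnor-Witt cohomology}

\begin{theorem}\label{thm:MW}
The group $\H^i(Q_n,\KMW_j,\Oo(l))$ is the direct sum of
\begin{itemize}
\item one copy of $\K^{MW}_{j-i}(F)$ for each occurrence of $i$ in $E(l)$,
\item one copy of $\K^M_{j-i}(F)$ if $i\in T(l)$,
\item one copy of $2\K^M_{j-i}(F)$ if $i+1\in T(l)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:cellular} and~\ref{prop:split}, we only need the cokernel and kernel of $\eta\colon\K^{MW}_r(F)\to\K^{MW}_{r-1}(F)$. The map $\K^M_r(F)\to\bar\FI^r(F)$ is surjective, so the image of $\eta$ is $\FI^r(F)\times0$ and its cokernel is $\K^M_{r-1}(F)$. The kernel of $\eta$ is the kernel of $\K^M_r(F)\to\bar\FI^r(F)$. This is $2\K^M_r(F)$ by the Milnor conjecture \cite{OVV}.
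\end{proof}

\end{document}
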